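# Parabolic character sheaves and the affine Hecke algebra

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G=GL_n$ over $\mathbf k=\bar{\mathbf F}_p$. To each type $J$ of parabolic subgroup, Lusztig [L1], [L2] attaches a variety $Z_J$, a finite partition of $Z_J$ into pieces, and a set of simple perverse sheaves, the parabolic character sheaves. He shows that their restrictions to the pieces are built from ordinary character sheaves, but he does not compute the multiplicities.

We compute these multiplicities, and hence all stalks, for the unipotent sheaves when the Levi subgroup is $GL_1^r\times GL_m$, with the large block last. This family runs from the Borel subgroup to $G$. The answer is expressed in the affine Hecke algebra of $GL_r$, and a single matrix serves for all $m$.

Let $\Lambda$ be the ring of symmetric functions, with Schur functions $s_\lambda$. Let $X_r$ be the extended affine Weyl group of $GL_r$, and $\mathbf H$ its Hecke algebra over $\mathbf Z[v,v^{-1}]$. It has a standard basis $\tilde T_x$ and a Kazhdan–Lusztig basis $C_x$, where $(\tilde T_\sigma-v)(\tilde T_\sigma+v^{-1})=0$ and $C_\sigma=\tilde T_\sigma-v$ for a simple reflection $\sigma$. Let $z_\lambda=s_\lambda(\theta_1,\dots,\theta_r)$ be Bernstein's central elements. Define matrices indexed by $X_r$ by
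$$\overline{\tilde T_y}=\sum_xQ_{y,x}C_x,\qquad z_\lambda C_y=\sum_xz^\lambda_{y,x}C_x,\qquad H=\sum_\lambda v^{-|\lambda|}z^\lambda s_\lambda .$$
There is a unique factorization (see 3.4)
$$H=PN$$
in which $P,N$ are the identity in degree $0$ of $\Lambda$, the other terms of $P$ lie in $v^{-1}\Lambda[v^{-1}]$, and $N$ is fixed by $v\mapsto v^{-1}$.

**Theorem.** *Let $J$ be as above and let $X_r^+\subset X_r$ be as in 1.2.*

*(a) The unipotent parabolic character sheaves $A_{x,\lambda}$ on $Z_J$ are indexed by $x\in X_r^+$ and partitions $\lambda$ with $\deg x+|\lambda|=m$. For $r\ge1$ they are the nonzero restrictions of the canonical basis sheaves of a quiver of affine type $A_{2r-1}$.*

*(b) $A_{x,\lambda}$ is obtained by induction from $A_{x,\emptyset}$ and the character sheaf $A_\lambda$ of $GL_{|\lambda|}$.*

*(c) The restrictions of $A_{x,\lambda}$ to the pieces are given by column $x$ of $QP$, multiplied by $s_\lambda$.*

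*(d) The direct images of these sheaves under the map that forgets the last subspace are given by an explicit matrix $\mathcal R_r$, formed from the matrices $QP$ in ranks $r$ and $r-1$.*

The precise statements are 1.5, 1.6, 2.3, 4.4 and 5.3. The proof identifies the sheaves with sheaves on a stack of coherent sheaves on $\mathbf P^1$. One blow-up of this stack has a smooth map to the stack of vector bundles, and the fibres of the blow-up are Hecke correspondences.

Part (d) answers, for this family, the problem of Abreu and Nigro [AN] of describing the local systems in direct images of Lusztig varieties. Their motivation, and ours, is Haiman's conjecture [H] that $\sum_\lambda\chi^\lambda(C'_w)s_\lambda$ is positive in the complete symmetric functions. **We do not prove Haiman's conjecture.** It would follow from the same positivity for the entries of $\mathcal R_r$, and our method gives only Schur positivity. We also do not treat other groups, other $J$, or the varieties $Z_{J,y,\delta}$ with $y\neq1$.

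The case $r=1$ is close to the mirabolic theory of [FGT]. The consequence of (b) for global intersection cohomology is [AN, Theorem 1.6]. McNulty [M] studies the local systems in (d) along invariant flags and proves Haiman's conjecture for hooks. The passage between Kronecker modules and sheaves on $\mathbf P^1$ is classical; see [BS]. The use of sheaves with torsion comes from Laumon [La]. Canonical bases on such stacks, and the idea of splitting off a Schur function of torsion sheaves, appear in Schiffmann's work [S]. The contribution here is the link with $Z_J$ and the formulas (c), (d).

## Contents

1. Coherent sheaves on the projective line.
2. A tensor product theorem.
3. Hecke operators.
4. Resolving the torsion.
5. Direct images.
6. Examples.

## 1. Coherent sheaves on the projective line

**1.1.** We use $\bar{\mathbf Q}_l$-sheaves. On a smooth stack we normalize perversity and Verdier duality so that the constant sheaf is perverse and self-dual. Smooth pull-back then preserves both notions. For a proper map $f$ of smooth stacks, of relative dimension $e$, the functor $f_*[e]$ commutes with duality. A summand $A[-i]$ is counted with weight $v^i$. All our complexes are of geometric origin, so the decomposition theorem and the relative hard Lefschetz theorem [BBD] apply.

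Let $\mathcal T_d=GL_d/GL_d$ be the stack of torsion sheaves of length $d$ on $\mathbf G_m$. Its unipotent character sheaves are the $A_\lambda$, $\lambda\vdash d$. The sheaf $A_\lambda$ is the intermediate extension of the local system given by the irreducible representation $\rho_\lambda$ of $S_d$ on the locus of $d$ distinct points. Here $\rho_{(d)}$ is trivial. Parabolic induction multiplies the $A_\lambda$ as the $s_\lambda$ multiply [L0], [La].

**1.2.** Let $C=\mathbf P^1$, with coordinate $t$. Let $\mathcal M_r$ be the stack of coherent sheaves $F$ of rank $r$ on $C$, locally free at $0$ and $\infty$, with complete flags in $F|_0$ and $F|_\infty$. It is smooth of dimension $-r$. Let $\mathcal B_r$ be the open substack of vector bundles. Let $\mathcal M_r^+$ be the open substack where $H^1(F(-1))=0$.

We view $X_r$ as the group of bijections $x:\mathbf Z\to\mathbf Z$ with $x(i+r)=x(i)+r$. For $1\le i\le r$ write $x(i)=ra_i+\tau(i)$ with $1\le\tau(i)\le r$. Put
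$$E_x=\bigoplus_i\mathcal O(a_i),\qquad \deg x=\sum_ia_i .$$
The summands enter the flag at $0$ in order of increasing $i$, and the flag at $\infty$ in order of decreasing $\tau(i)$. By the Birkhoff decomposition, the $E_x$ represent the points of $\mathcal B_r$. The group $\operatorname{Aut}E_x$ is connected of dimension $r+l(x)$. Let $X_r^+$ be defined by $a_i\ge0$ for all $i$. For $r=0$ there is a single element $x$, with $E_x=0$.

Every $F\in\mathcal M_r$ is isomorphic to $E_x\oplus T$ with $T\in\mathcal T_d$, for unique $x,d$. These $F$ form a smooth stratum $\mathcal M_{x,d}$. Since $\operatorname{Ext}^1(E_x,T)=0$ and $\dim\operatorname{Hom}(E_x,T)=rd$, we have

(a) $\operatorname{codim}\mathcal M_{x,d}=l(x)+rd$.

The map $\mathcal M_{x,d}\to\mathcal T_d$, $F\mapsto F_{\rm tors}$, is smooth with connected fibres. We denote the pull-back of $A_\lambda$ again by $A_\lambda$. Its intermediate extension to $\mathcal M_r$ is denoted by $A_{x,\lambda}$, and we put $A_x=A_{x,\emptyset}$.

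**1.3.** Let $\dim V=n=r+m$. In the description of [L2, 10.1], a point of $Z=Z_J$ consists of two flags
$$V_1\subset\dots\subset V_r\subset V,\qquad V'_1\subset\dots\subset V'_r\subset V,\qquad \dim V_i=\dim V_i'=i,$$
together with isomorphisms $\alpha_i:V_i/V_{i-1}\to V'_i/V'_{i-1}$ and $b:V/V_r\to V/V'_r$. Forgetting the $\alpha_i$ gives a $\mathbf G_m^r$-torsor $Z\to\bar Z$.

There are two injections $\beta_0,\beta_\infty:(V/V'_r)^*\to V^*$. The first is dual to $V\to V/V_r\xrightarrow{b}V/V_r'$, and the second is dual to the projection. Put
$$F=\operatorname{coker}\big(\beta_0-t\beta_\infty:(V/V'_r)^*\otimes\mathcal O(-1)\to V^*\otimes\mathcal O\big).$$
Then $F|_0=V_r^*$ and $F|_\infty=V_r'^*$, and both carry complete flags.

Conversely, a sheaf $F\in\mathcal M_r^+$ of degree $m$ has the resolution
$$0\to H^0(F(-1))\otimes\mathcal O(-1)\to H^0(F)\otimes\mathcal O\to F\to0,$$
which is compatible with base change. Local freeness at $0$ and $\infty$ says that the two maps $H^0(F(-1))\to H^0(F)$ are injective. The two constructions are mutually inverse. Thus

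(a) *$\bar Z/G$ is isomorphic to the degree $m$ part of $\mathcal M_r^+$.*

**Lemma 1.4.** *The pieces of $Z$ are the inverse images of the strata $\mathcal M_{x,d}$ with $x\in X_r^+$ and $\deg x+d=m$. The group $L^{\mathbf s}$ attached to such a piece in [L2, 8.21] is the product of a torus and $GL_d$. The associated conjugacy class in $GL_d$ is that of $F_{\rm tors}$.*

A point over $\mathcal M_{x,d}$ is the direct sum of a point $W$ over $E_x$ and a pair $(U,g)$. Here $\dim U=d$, both flags in $U$ are zero, and $b|_U=g$.

In [L2, 10.1] the piece is read off from a sequence of pairs of filtrations. These are formed by sums, intersections, and inverse images under the given isomorphisms of graded pieces. By induction along the sequence, each term for $W\oplus U$ is the corresponding term for $W$, except that the last term also contains $U$. The permutation of the steps fixes the last step, and the isomorphism on that step is the sum of the one for $W$ and $g$. Rescaling the $\alpha_i$ changes no subspace. Hence the inverse image of $\mathcal M_{x,d}$ lies in one piece.

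There are $r!\binom{m+r}{r}=n!/m!$ pairs $(x,d)$. There are also $n!/m!$ pieces, all nonempty ([L1, 2.5], [L2, 8.20]). This gives the first assertion.

Far enough along the sequence the two filtrations have the same terms, and the isomorphisms permute the nonzero graded pieces. The group $L^{\mathbf s}$ is the product of the general linear groups of these graded pieces. Each isomorphism is induced either by $b$ or by some $\alpha_i$. In the second case its source is a line.

Suppose that $W$ had a cycle of nonzero graded pieces in which only $b$ occurs. The eigenvalues of the composite around this cycle depend only on the point of $\bar Z/G$. Replacing $b$ by $cb$ multiplies them by a positive power of $c$. But this replacement only pulls $E_x$ back by an automorphism of $C$ fixing $0$ and $\infty$, so it preserves the isomorphism class of $E_x$. This is a contradiction.

Hence all graded pieces of $W$ have dimension at most $1$, and the last one is zero. The remaining assertions follow. □

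**1.5.** By [L2, 11.12, 11.15, 11.18], the parabolic character sheaves are the intermediate extensions from the pieces of the sheaves that come from character sheaves on the components $C^{\mathbf s}$. By [L2, 11.14], their restrictions to the pieces have perverse composition factors of this same form. Those proofs change the tame local system $\mathcal L$ only by Weyl group elements. So they apply to trivial $\mathcal L$, which is the unipotent case. With 1.4 we obtain:

(a) *The unipotent parabolic character sheaves on $Z$ are the pull-backs of the $A_{x,\lambda}$ with $x\in X_r^+$ and $\deg x+|\lambda|=m$.*

(b) *The restriction of $A_{x,\lambda}$ to any $\mathcal M_{y,d}$ has all its perverse composition factors among the $A_\mu$, $\mu\vdash d$.*

Statement (b) holds on all of $\mathcal M_r$. Indeed, tensoring with $\mathcal O(1)$ permutes the strata, and a high power of it carries any open substack of finite type into $\mathcal M_r^+$.

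**1.6.** Let $r\ge1$, and consider the quiver consisting of two oriented paths of length $r$ from one source to one sink. The two chains of subspaces $(V/V_i)^*$ and $(V/V_i')^*$ of $V^*$, joined by $b^*$, form a representation of it. This identifies $\bar Z/G$ with the open substack of representations, of the relevant dimension vector, in which all maps are injective.

The canonical basis sheaves of such a quiver are classified in [L3], [LL]. They are the intermediate extensions of the local systems $\rho_\lambda$ on the loci of modules $M'\oplus R\oplus R'\oplus M''$. Here:

- $M'$ is a fixed preprojective module and $M''$ is a fixed preinjective module;
- $R'$ is a fixed aperiodic module in the nonhomogeneous tubes;
- $R$ is a sum of $|\lambda|$ distinct simple homogeneous modules.

A nonzero preinjective module has larger dimension at the source than at the sink. A regular module has equal dimensions there, so if its maps are injective they are bijective and it is homogeneous. Thus the locus meets our open substack only if $M''=R'=0$. The modules $M'$ that then occur correspond to the $E_x$, $x\in X_r^+$. Therefore:

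(a) *The canonical basis sheaves with nonzero restriction to $\bar Z/G$ restrict exactly to the sheaves in 1.5(a).*

## 2. A tensor product theorem

**2.1.** Let $\mathcal K$ be the class of complexes on $\mathcal M_r$ with the property in 1.5(b). It is closed under direct summands, and its simple perverse objects are the $A_{x,\lambda}$. For $K\in\mathcal K$ and $y\in X_r$ put
$$\operatorname{st}(K)_y=\sum_{i,\mu}\big[{}^pH^i(K|_{\mathcal M_{y,|\mu|}}):A_\mu\big]\,v^{\,i-l(y)-r|\mu|}s_\mu .$$
Let $S=S_r$ be the matrix with entries $S_{y,x}=\operatorname{st}(A_x)_y$. By 1.2(a) and the definition of intermediate extension,

(a) $\operatorname{st}(A_{x,\lambda})_y\in\delta_{y,x}s_\lambda+v^{-1}\Lambda[v^{-1}]$.

Conversely, a self-dual semisimple $K\in\mathcal K$ satisfying (a) is isomorphic to $A_{x,\lambda}$. Indeed, a summand $A_{y,\mu}[-i]$ contributes $v^is_\mu$ to $\operatorname{st}(K)_y$, and nothing can cancel it. So $i\le0$, and duality gives $i=0$. The constant terms in (a) then leave exactly one summand.

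**2.2.** Let $\mathcal E$ be the stack of pairs $T\subset F$ with $F\in\mathcal M_r$ and $T$ torsion of length $d$. Consider
$$\mathcal M_r\times\mathcal T_d\xleftarrow{\ p_1\ }\mathcal E\xrightarrow{\ p_2\ }\mathcal M_r,\qquad p_1(T\subset F)=(F/T,T),\quad p_2(T\subset F)=F .$$
The map $p_1$ is a vector bundle stack of relative dimension $-rd$. The map $p_2$ is a relative Quot scheme, so it is projective. For $\lambda\vdash d$ put
$$K\star A_\lambda=p_{2*}p_1^*(K\boxtimes A_\lambda)[-rd].$$
This operation preserves semisimplicity and commutes with duality.

**Theorem 2.3.** *We have $A_{x,\lambda}\cong A_x\star A_\lambda$ and $\operatorname{st}(A_{x,\lambda})_y=S_{y,x}\,s_\lambda$.*

A torsion subsheaf of $F$ is a subsheaf of $F_{\rm tors}$. So over $\mathcal M_{y,e}$ the map $p_2$ is, on reduced stacks, the base change of the map that defines parabolic induction from $\mathcal T_{e-d}\times\mathcal T_d$ to $\mathcal T_e$. The map $p_1$ sends this part of $\mathcal E$ to $\mathcal M_{y,e-d}\times\mathcal T_d$.

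By proper base change, a composition factor $A_\mu$ of ${}^pH^i(A_x|_{\mathcal M_{y,e-d}})$ contributes the induced sheaf of $A_\mu\boxtimes A_\lambda$. That sheaf is perverse, and it appears in degree $i+rd$. The codimension of the stratum has also increased by $rd$. Hence $A_x\star A_\lambda\in\mathcal K$ and
$$\operatorname{st}(A_x\star A_\lambda)=\operatorname{st}(A_x)\,s_\lambda .$$
The criterion in 2.1 now applies. □

## 3. Hecke operators

**3.1.** In Sections 3 and 4 we assume $r\ge1$. Let $I_x=A_x|_{\mathcal B_r}$. The stack $\mathcal B_r$ is the quotient of the thick affine flag variety by an Iwahori subgroup. So the stalks of $I_x$ are pure and are given by inverse Kazhdan–Lusztig polynomials ([KL, §5], [KT]). In our normalization,

(a) $\sum_i\dim\mathcal H^i(I_x)_{E_y}\,v^{i-l(y)}=Q_{y,x}$.

Specialize $v^2=q$. The algebra $\mathbf H$ acts on functions on $\mathcal B_r(\mathbf F_q)$ by modifications at $0$. Write $T_x=v^{l(x)}\tilde T_x$. For $x$ of length zero, $(T_xf)(E_y)=f(E_{yx})$.

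Suppose $y\sigma>y$. Among the $q+1$ modifications of type $\sigma$, one gives $E_{y\sigma}$ and the others give $E_y$. Hence $(T_\sigma f)(E_{y\sigma})=qf(E_y)$. Put $\langle h,f\rangle=(hf)(E_1)$. Induction on $l(y)$ gives
$$v^{-l(y)}f(E_y)=\langle\overline{\tilde T_y},f\rangle .$$
Let $f_x(E_y)=v^{l(y)}Q_{y,x}$. This is the normalized trace function of $I_x$. The last formula says that $\langle C_y,f_x\rangle=\delta_{y,x}$. Therefore

(b) $z_\lambda f_x=\sum_yz^\lambda_{y,x}f_y$.

**3.2.** Let $\mathsf H^\lambda$ be the self-dual Hecke functor at $1\in C$ attached by the Satake equivalence [MV] to modifications $E\subset E'$ of type $\lambda$. It is zero if $\lambda$ has more than $r$ parts. By the decomposition theorem, $\mathsf H^\lambda I_x$ is a sum of shifts of the $I_y$.

The group $\mathbf G_m$ acts on $C$, and every $I_y$ is equivariant for the induced action on $\mathcal B_r$. It follows that

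(a) *if the point of modification varies in $\mathbf G_m$, the resulting complex on $\mathcal B_r\times\mathbf G_m$ is $\mathsf H^\lambda I_x\boxtimes\bar{\mathbf Q}_l$.*

Let the point tend to $0$. Nearby cycles commute with smooth pull-back and proper direct image. So $\mathsf H^\lambda I_x$ is the convolution at $0$ of $I_x$ with the central sheaf of type $\lambda$, whose trace function is $z_\lambda$ [G]. (This argument on $\mathbf P^1$ is also used in [NY].) By 3.1(b) and purity,

(b) *the graded multiplicity of $I_y$ in $\mathsf H^\lambda I_x$ is $z^\lambda_{y,x}$.*

**Lemma 3.3.** *For distinct points $t_1,\dots,t_d\in\mathbf G_m$, map $\prod_i\mathbf P(E_y|_{t_i})$ to $\mathcal B_r$ by upper modification of $E_y$ along the chosen lines. As the unordered set $\{t_i\}$ varies, the cohomology of this product with coefficients in $I_x$ is a graded local system that comes from a representation of $S_d$. The graded multiplicity of $\rho_\lambda$ in it is*
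$$v^{\,l(y)+d(r-1)}(Qz^\lambda)_{y,x}.$$

Allow the points to collide, using chains $E=E_0\subset\dots\subset E_d$ with $E_i/E_{i-1}\cong\mathcal O_{t_i}$. By iterating 3.2(a), the resulting complex on $\mathcal B_r\times\mathbf G_m^d$ is constant along $\mathbf G_m^d$.

By fusion [La], [MV], its $S_d$-equivariant structure extends from the locus of distinct points to all of $\mathbf G_m^d$. We may therefore compute the representation at the point $(1,\dots,1)$. There the complex is
$$\bigoplus_{\lambda\vdash d}\rho_\lambda\otimes\mathsf H^\lambda I_x[-d(r-1)].$$
Now apply 3.2(b) and 3.1(a). □

**3.4.** Write $H_d$ for the part of $H$ of degree $d$ in $\Lambda$, and similarly for other matrices. Each row of $H_d$ has finitely many nonzero entries, and $H_0=1$. The equation $H=PN$ reads
$$P_d+N_d=H_d-\sum_{0<i<d}P_iN_{d-i}\qquad(d\ge1).$$
A Laurent polynomial is in exactly one way the sum of an element of $v^{-1}\mathbf Z[v^{-1}]$ and an element fixed by $v\mapsto v^{-1}$. So $P$ and $N$ exist and are unique among matrices with finite rows in each degree.

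## 4. Resolving the torsion

**4.1.** Let $\mathcal M'\subset\mathcal M_r$ be the locus where $F_{\rm tors}$ is a sum of skyscrapers at distinct points. It is open, because its complement is the image of the closed set of pairs $(F,t)$ with $\dim\operatorname{Hom}(\mathcal O/\mathfrak m_t^2,F)\ge2$. Every $A_\mu$ restricts to $\rho_\mu$ on the part of a stratum lying in $\mathcal M'$. So $\operatorname{st}(K)$ can be read on $\mathcal M'$. We use the same notation for complexes on $\mathcal M'$ whose cohomology sheaves on the strata come from symmetric groups.

Let $\mathcal U_d$ be the stack of exact sequences
$$0\to E\to F\to T_1\oplus\dots\oplus T_d\to0,$$
where $E\in\mathcal B_r$ and the $T_i$ have length one and distinct supports $t_i\in\mathbf G_m$. It is a vector bundle over the stack of $(E,T_1,\dots,T_d)$. The fibre coordinates are $u_i\in\operatorname{Ext}^1(T_i,E)\cong E|_{t_i}$.

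The map $\mathcal U_d\to\mathcal M'$ is smooth, since $\operatorname{Ext}^1(E,T_i)=0$. These maps cover $\mathcal M'$, and the point $E\oplus T$ is the image of $u_1=\dots=u_d=0$. Near $t_i$, the universal sheaf is the cokernel of

(a) $(u_i,\,t-t_i):\mathcal O\to\mathcal O^{r+1}$.

**4.2.** Let $D\subset\mathcal M'\times C$ be defined by the $r$-th Fitting ideal of the universal sheaf. By 4.1(a), its pull-back to $\mathcal U_d\times C$ is the disjoint union of the subschemes $\{u_i=0,\ t=t_i\}$. In particular $D$ is finite over $\mathcal M'$.

Let $\pi:\tilde{\mathcal M}\to\mathcal M'$ be the blow-up of the zeroth Fitting ideal of the direct image of $\mathcal O_D$. On $\mathcal U_d$ this ideal is the product of the ideals $(u_i)$. So there $\pi$ blows up the origin in each of the $d$ vector spaces $E|_{t_i}$ separately. Thus $\tilde{\mathcal M}$ is smooth, and $\pi$ is projective and is an isomorphism over $\mathcal B_r$.

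**Lemma 4.3.** *The double dual of the universal sheaf on $\tilde{\mathcal M}\times C$ is locally free and defines a smooth map $\varphi:\tilde{\mathcal M}\to\mathcal B_r$. For $E\oplus T\in\mathcal M'$ we have*
$$\pi^{-1}(E\oplus T)=\prod_{t\in\operatorname{supp}T}\mathbf P(E|_t),$$
*and on this fibre $\varphi$ is upper modification of $E$.*

All assertions can be checked over $\mathcal U_d$. Locally on the blow-up we have $u_i=ce$, where $e$ is part of a basis of $E$ and $c=0$ is the equation of an exceptional divisor. By 4.1(a), the sheaf near $t_i$ is the direct sum of $\mathcal O^{r-1}$ and the ideal $(c,t-t_i)$.

This ideal defines a subscheme of codimension two. So the double dual is $E+\mathcal O\,e/(t-t_i)$, which is the upper modification along the line spanned by $e$.

The blow-up of $\mathcal U_d$ is a vector bundle over the stack of $(E,T_i,\text{lines in }E|_{t_i})$. That stack is smooth over $\mathcal B_r$ through the modified bundle, because $E$ is recovered from hyperplanes in the fibres of the modified bundle. Hence $\varphi$ is smooth. □

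**Theorem 4.4.** *We have $S=QP$.*

Put $\tilde A_x=\pi_*\varphi^*I_x$. By 4.3 and the decomposition theorem it is semisimple and self-dual. Its restriction to $\mathcal B_r$ is $I_x$.

By 4.3 and 3.3, its cohomology sheaves on $\mathcal M_{y,d}\cap\mathcal M'$ come from representations of $S_d$. The normalizing factor in 2.1 is $v^{-l(y)-rd}$. Hence

(a) $\operatorname{st}(\tilde A_x)_y=\sum_\lambda v^{-|\lambda|}(Qz^\lambda)_{y,x}\,s_\lambda=(QH)_{y,x}$.

It also follows that each simple summand of $\tilde A_x$ is a shift of some $A_{y,\lambda}|_{\mathcal M'}$. Let $N'_{y,x}$ be the sum over $\lambda$ of $s_\lambda$ times the graded multiplicity of $A_{y,\lambda}$. Then $N'_0=1$. By self-duality, $N'$ is fixed by $v\mapsto v^{-1}$. By 2.3 and (a),
$$SN'=QH.$$
No cancellation occurs on the left, so $S$ and $N'$ have finite rows in each degree.

Put $P'=Q^{-1}S$. By 3.1(a), $P'_0=1$. The entries of $Q^{-1}$ lie in $\mathbf Z[v^{-1}]$. So by 2.1(a), the entries of $P'_d$ lie in $v^{-1}\Lambda[v^{-1}]$ for $d>0$. Since $H=P'N'$, the uniqueness in 3.4 gives $P'=P$ and $N'=N$. □

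**4.5.** We note four consequences.

(a) *The entries of $QP$ and $N$ are Schur positive, with coefficients in $\mathbf N[v,v^{-1}]$.* They are multiplicities.

(b) *Only partitions with at most $r$ parts occur in $S$, and $A_x$ has cohomology sheaves only in degrees congruent to $l(x)$ modulo $2$.*

Indeed, $A_x|_{\mathcal M'}$ is a summand of $\tilde A_x$, which has both properties by 3.3. So the perverse cohomology sheaves of $A_x$ on each stratum lie in degrees of one parity. The $A_\mu$ have stalks only in even degrees, so the spectral sequence computing the stalks of $A_x$ degenerates. Together with 2.3, this expresses every stalk of every $A_{x,\lambda}$ through $QP$ and the known stalks of the $A_\mu$.

(c) *Let $\omega(i)=i+1$. Then $S_{y\omega,x\omega}=S_{y,x}$.* The matrices $Q$ and $H$ have this symmetry. Since $\deg\omega=1$, this identifies multiplicities for $GL_n$ with multiplicities for $GL_{n+1}$.

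(d) *Every inverse Kazhdan–Lusztig polynomial of affine type $A$ is the stalk polynomial of a parabolic character sheaf on some finite-dimensional $Z_J$.* This follows from $S_0=Q$ in degree zero and from (c).

## 5. Direct images

**5.1.** Let $Y_r$ be the quotient by $G$ of the variety of $(g,V_1\subset\dots\subset V_r)$ with $g\in G$. Setting $V_i'=gV_i$ gives a smooth map $Y_r\to\mathcal M_r^+$ with connected fibres. The pull-backs of the $A_{x,\lambda}$ are the intersection complexes of the parabolic Lusztig varieties of [AN], with their local systems. For $r\ge1$, forgetting $V_r$ gives a $\mathbf P^m$-bundle $Y_r\to Y_{r-1}$.

Over the degree $m+1$ part of $\mathcal M_{r-1}^+$, let $\mathcal V$ be the vector bundle with fibre $\operatorname{Ext}^1(F',\mathcal O(-1))$. It has rank $m+1$. An extension
$$0\to\mathcal O(-1)\to F\to F'\to0$$
gives a point of $\mathcal M_r$: at $0$ and at $\infty$, the flag of $F$ starts with $\mathcal O(-1)$ and continues with the inverse image of the flag of $F'$. This defines a $\mathbf G_m$-invariant map $\epsilon:\mathcal V\to\mathcal M_r$.

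In the notation of 1.3, the fibre of $\mathcal V$ is $V/V'_{r-1}$. The extension attached to the line $V_r'/V'_{r-1}$ is the sheaf of 1.3. Hence $Y_r\to Y_{r-1}$ is the base change of the projective bundle
$$\varpi:\mathbf P(\mathcal V)\to\mathcal M_{r-1}^+,$$
compatibly with the maps to $\mathcal M_r$.

For $y\in X^+_{r-1}$ define $y^\flat\in X_r$ by $E_{y^\flat}=\mathcal O(-1)\oplus E_y$, with flags as above. Explicitly, if $y(i)=(r-1)a_i+\tau(i)$, then $y^\flat(1)=0$ and $y^\flat(i+1)=ra_i+\tau(i)$.

**Lemma 5.2.** *The map $\epsilon$ is smooth, and $\epsilon^{-1}(\mathcal M_r^+)$ is the complement of the zero section. The inverse image of $\mathcal M_{y^\flat,d}$ is the zero section over $\mathcal M_{y,d}$.*

Let $F^\circ\subset F$ consist of the sections whose values at $0$ and $\infty$ lie in the first steps of the flags. Given $F$, the points of $\mathcal V$ above it form an open subset of $H^0(F^\circ(1))$. At such a point there is an exact sequence
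$$0\to\mathcal O\to F^\circ(1)\to F'(-1)\to0 .$$
So $H^1(F^\circ(1))=0$, and $\epsilon$ is smooth.

Next, $H^1(F(-1))$ is the cokernel of $H^0(F'(-1))\to H^1(\mathcal O(-2))$. By Serre duality this map is the extension class. So the cokernel vanishes exactly when the class is nonzero. On the zero section $F=\mathcal O(-1)\oplus F'$, and the last assertion follows from the Krull–Schmidt theorem. □

Let $S^+_{r-1}$ be the submatrix of $S_{r-1}$ indexed by $X^+_{r-1}$; for $r=1$ it is $1$. It is invertible, since its part of degree zero is unitriangular. For $y\in X_{r-1}^+$ and $x\in X_r^+$ put $S^\flat_{y,x}=(S_r)_{y^\flat,x}$. Define
$$U=(S^+_{r-1})^{-1}S^\flat,\qquad \mathcal R_r=\frac{\overline U-U}{v-v^{-1}} .$$
By 4.4, these matrices are determined by the affine Hecke algebras of $GL_r$ and $GL_{r-1}$.

**Theorem 5.3.** *Let $x\in X_r^+$ and $\deg x+|\lambda|=m$. Let $K$ be the pull-back of $A_{x,\lambda}$ to $\mathbf P(\mathcal V)$. Then $\varpi_*K[m]$ is a sum of shifts of the $A_{y,\mu}$. The graded multiplicity of $A_{y,\mu}$ is the coefficient of $s_\mu$ in $(\mathcal R_r)_{y,x}\,s_\lambda$. The same holds for $Y_r\to Y_{r-1}$.*

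Let $i$ be the zero section of $\mathcal V$ and $j$ the inclusion of its complement. Put $K'=\epsilon^*A_{x,\lambda}$. By 5.2, $K'$ is the intermediate extension of $j^*K'$. Hence
$$i^*K'={}^p\tau_{\le m}\,i^*j_*j^*K'.$$
Since $K'$ is $\mathbf G_m$-equivariant, $i^*j_*j^*K'$ is the cone of the Lefschetz operator $\varpi_*K[-2]\to\varpi_*K$.

By the relative hard Lefschetz theorem, $\varpi_*K$ is a sum of strings. A string of length $e$ consists of one simple perverse sheaf placed in the degrees
$$m+1-e,\quad m+3-e,\quad\dots,\quad m-1+e .$$
Let $K_0$ be a direct summand of $\varpi_*K$ consisting of the lowest term of every string. It lies in perverse degrees $\le m$. Its map to the cone is an isomorphism on perverse cohomology in those degrees. Therefore $i^*K'\cong K_0$.

By 5.2 and 1.5(b), the summands of $K_0$ are shifts of the $A_{y,\mu}$. By 5.2, the codimension of $\mathcal M_{y^\flat,d}$ exceeds that of $\mathcal M_{y,d}$ by $m+1$. So
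$$v^{-m-1}\operatorname{st}(K_0)_y=S^\flat_{y,x}\,s_\lambda .$$
By 2.3 in rank $r-1$, a string of length $e$ built from $A_{y,\mu}$ therefore contributes $v^{-e}s_\mu$ to $U_{y,x}s_\lambda$. Its contribution to the graded multiplicity in $\varpi_*K[m]$ is $(v^e-v^{-e})/(v-v^{-1})$. This is the stated formula. The last assertion follows by base change. □

**5.4.** For $r=n$, the sheaves on $Y_n$ are the intersection complexes of the Lusztig varieties. The direct image to $Y_0=G/G$ of the one indexed by $w$ contains $A_\lambda$ with graded multiplicity $\chi^\lambda(C'_w)$ ([L0]; see [AN, §2]). Iterating 5.3 gives, for $w\in S_n$,

(a) $\displaystyle\sum_{\lambda\vdash n}\chi^\lambda(C'_w)\,s_\lambda=(\mathcal R_1\mathcal R_2\cdots\mathcal R_n)_{\emptyset,\,w_0w}$.

Here $\emptyset$ is the element of $X_0$, and $w_0$ is the longest element of $S_n$. The left side is unchanged by inverting $w$ or conjugating it by $w_0$, so the convention for relative position is immaterial.

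By the proof of 5.3, every entry of $\mathcal R_r$ is Schur positive with symmetric unimodal coefficients. The corresponding statement for the complete symmetric functions is the form of [AN, Conjecture 1.8] with Young stabilizers, together with unimodality. By (a), it would imply Haiman's conjecture. We leave it open.

## 6. Examples

**6.1.** Let $r=1$, so that $X_1=\mathbf Z$ through $E_a=\mathcal O(a)$. Then $Q=1$ and $H_{a-d,a}=v^{-d}s_{(d)}$. Hence $N=1$ and $S=H$. These are the stalks of the constant sheaf, as they should be.

Theorem 5.3 gives
$$(\mathcal R_1)_{\emptyset,a}=(v^a+v^{a-2}+\dots+v^{-a})\,s_{(a+1)},$$
which records the cohomology of $\mathbf P^a$.

**6.2.** Let $r=2$, with simple reflections $\sigma_0,\sigma_1$. Then
$$z_{(1)}=(C_{\sigma_0}+C_{\sigma_1}+v+v^{-1})\tilde T_\omega,\qquad z_{(1,1)}=\tilde T_\omega^2,\qquad z_{(2)}=z_{(1)}^2-z_{(1,1)}.$$
In degree one, the recursion in 3.4 gives
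$$N_{1,\omega}=s_{(1)},\qquad P_{1,\omega}=v^{-2}s_{(1)},\qquad P_{1,\sigma_i\omega}=v^{-1}s_{(1)} .$$
The term $N_{1,\omega}$ is the extra summand in the blow-up of the origin of a plane.

In degree two,
$$H_{1,\omega^2}-P_{1,\omega}N_{\omega,\omega^2}=(1+v^{-4})s_{(2)}.$$
So $P_{1,\omega^2}=v^{-4}s_{(2)}$, again the stalk of a constant sheaf. We also find
$$P_{1,\sigma_i\omega^2}=(v^{-1}+v^{-3})s_{(2)}.$$
This is the stalk at the vertex of the cone of $2\times2$ matrices of rank at most one.
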